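\documentclass{llncs}

\usepackage{amsmath,amssymb}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\title{Smoothed Analysis of Routing Algorithms:\\ Tight Bounds for Hub Labeling in Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
{\sc Hub labeling} answers exact distance queries on road networks from very short labels, yet a planar graph with $n$ vertices can require about $\sqrt n$ hubs per vertex. The usual explanations, highway dimension and skeleton dimension, assume that shortest paths are concentrated on few roads. We show that noise in the edge lengths creates such a concentration. Let an adversary choose any planar graph and any edge lengths, and multiply each length by an independent factor $e^{\sigma g}$, where $g$ is a standard Gaussian. With high probability the resulting graph has an exact hub labeling with $\tilde O((n/\sigma^2)^{1/3})$ hubs per vertex, and this labeling can be found in polynomial time. In particular, changing each length by at most $1\%$ brings the query time down to $\tilde O(n^{1/3})$. We prove a matching lower bound, so the smoothed label size of planar graphs is $\tilde\Theta(\min\{\sqrt n,(n/\sigma^2)^{1/3}\})$. We also obtain bounds for {\sc hub labeling} and {\sc transit node routing} in nonplanar networks of bounded dimension.
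\end{abstract}

\section{Introduction}

Modern route planners preprocess a road network once and then answer each query while touching only a tiny part of it. Three leading methods are {\sc hub labeling} \cite{cohen,hl}, {\sc transit node routing} \cite{tnr} and {\sc contraction hierarchies} \cite{ch}; see \cite{survey} for a survey. None of them is fast on every graph. The central theoretical question is which features of road networks make them fast.

One line of work assumes that long shortest paths are concentrated on few roads. Abraham et al.\ \cite{hd,hdnew} measure this by the \emph{highway dimension}, Kosowski and Viennot \cite{kv} by the \emph{skeleton dimension}, and both parameters bound the size of hub labels. White \cite{white} proved tight or nearly tight lower bounds in terms of highway dimension for all three methods. His graphs are nonplanar and have no small separators, and he asked whether properties closer to those of real networks lead to better guarantees. These parameters also leave a basic question unanswered: why should shortest paths concentrate at all?

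A second line of work assumes only geometry. Planar separators give hub labels of size $O(\sqrt n)$ \cite{gppr}, and the bounded growth model of Blum, Funke and Storandt \cite{bfs} gives search spaces of roughly the same size. Geometry alone cannot do better, because there are weighted grids on which hub labels must have size $\Omega(\sqrt n)$ \cite{gppr,rf}.

The lengths in those grids are finely tuned, whereas real lengths are imprecise measurements. Angelidakis, Makarychev and Oparin \cite{amo} use this observation to justify assuming that shortest paths are unique. We show that it implies much more. Our setting is the smoothed analysis of Spielman and Teng \cite{st}: an adversary chooses the network, the lengths are perturbed slightly at random, and all queries must be answered exactly in the perturbed network.

\subsection{Our results}

Each edge length is multiplied by $e^{\sigma g}$ for an independent standard Gaussian $g$. The notation $\tilde O$, $\tilde\Omega$, $\tilde\Theta$ hides factors polylogarithmic in $n$ and in the ratio $W$ between the longest and the shortest edge.

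Our main result (Theorem~\ref{thm:upper}) is that every planar graph, with every choice of lengths, has hub labels of size
\[
\tilde O\big((n/\sigma^2)^{1/3}\big)
\]
after the perturbation, with high probability. Nothing is assumed about degrees, growth or a hierarchy of roads. Perturbations of at most $1\%$ give labels of size $\tilde O(n^{1/3})$, and the $\sqrt n$ barrier is broken as soon as $\sigma$ is polynomially larger than $n^{-1/4}$. To our knowledge, this is the first guarantee polynomially below $\sqrt n$ for exact hub labels that applies to all weighted planar networks.

We prove a matching lower bound (Theorem~\ref{thm:lower}). The smoothed label size of planar graphs is therefore $\tilde\Theta(\min\{\sqrt n,(n/\sigma^2)^{1/3}\})$, in both $n$ and $\sigma$. The lower bound also applies to {\sc contraction hierarchies}.

Real networks have bridges and tunnels \cite{eg}, so we also treat nonplanar networks of bounded dimension $d$. There, hub labels and the access sets of {\sc transit node routing} have size $\tilde O((m/\sigma^2)^{(d-1)/(d+1)})$, where $m$ is the number of edges (Theorem~\ref{thm:dim}). For $d=2$ the exponent is again $1/3$.

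The exponent has a simple explanation. Suppose that $k$ parallel roads of unit length run at spacing $1/k$, and that each has $n/k$ edges. Noise changes the length of each road by about $\sigma\sqrt{k/n}$. Once this exceeds $1/k$, that is, once $k>(n/\sigma^2)^{1/3}$, most roads are abandoned for a faster neighbor. Two obstacles separate this picture from a proof. The roads used by shortest paths themselves depend on the noise, and a general planar graph need not look like a bundle of parallel roads. Lemmas~\ref{lem:gates} and~\ref{lem:rays} remove these obstacles.

The closest earlier work on random lengths concerns first-passage percolation. For i.i.d.\ lengths on $\mathbb Z^2$, Dembin, Elboim and Peled \cite{dep} proved that long shortest paths from the origin cover an $\tilde O(R^{-1/8})$ fraction of a box of side $R$. Their proof, like ours, makes a change to the lengths that is statistically hard to detect, but it relies on the geometry of the lattice. The comparison of noise with spacing goes back at least to Licea, Newman and Piza \cite{lnp}. Changing the measure only on the edges revealed by an exploration is a known device in percolation \cite{dm}. On the algorithmic side we use the pre-hubs of \cite{amo} and separators made of shortest paths \cite{lt,thorup}. The exponent $1/3$ also appears for \emph{unweighted} planar graphs \cite{gppr,rw}. That setting is different: its distances are small integers, a property that perturbation destroys.

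Section~2 defines the model and proves the probabilistic lemma behind all our upper bounds. Section~3 proves the upper and lower bounds for {\sc hub labeling} in planar graphs. Section~4 treats {\sc transit node routing} and nonplanar networks, and Section~5 lists open questions.

\section{Preliminaries}

Graphs are simple, connected and undirected, with $n$ vertices and $m$ edges, and $n$ is sufficiently large. An event holds \emph{with high probability} if it fails with probability $O(1/n)$.

\subsection{Perturbed Networks}

A \emph{network} is a graph $G=(V,E)$ with \emph{base lengths} $b(e)\in[1,W]$, where $W\le 2^n$. Fix a noise level
\[
0<\sigma\le\sigma_n:=\frac{1}{1000\sqrt{\ln n}}.
\]
The \emph{perturbed lengths} are $\ell(e)=b(e)\,e^{\sigma g_e}$, where the $g_e$ are independent standard Gaussians. We write $\dist_0$ for distance under $b$ and $\dist$ for distance under $\ell$. Unless we say ``base'', lengths and shortest paths refer to $\ell$.

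Call the outcome $g=(g_e)$ \emph{regular} if $|g_e|\le5\sqrt{\ln n}$ for all $e$ and different sets of edges have different total lengths. This fails with probability at most $n^{-10}$. For a regular outcome,
\begin{equation}\label{eq:close}
b(e)/1.01\le\ell(e)\le1.01\,b(e)\qquad\text{for all }e,
\end{equation}
and any two vertices $u,v$ are joined by a unique shortest path $P(u,v)$.

More noise does not harm the planar upper bound. If $\sigma_n<\sigma\le1$, split each $\sigma g_e$ into two independent Gaussians, one of standard deviation $\sigma_n$, and absorb the other into the base length.

\subsection{Definition of Gates}

Fix a source $u$ and a set $Z$ of edges, called the \emph{zone}. The \emph{gate} of a vertex $y$ is the first edge of $P(u,y)$ that belongs to $Z$, if there is one. The gates of a set of vertices are the distinct gates of its members. A gate is an edge of the shortest path tree of $u$, so it has a well-defined endpoint farther from $u$, which we call its \emph{far end}.

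\subsection{Bounding the Number of Gates}

The following lemma holds in every network. It says that a few small targets deep inside the zone are reached through few gates.

\begin{lemma}\label{lem:gates}
Fix $u$, $Z$, numbers $r>0$ and $0<\varepsilon\le1/20$, and vertex sets $X_1,\dots,X_k$ with union $X$, where $k\ge1$. None of these may depend on $g$. Suppose that
\begin{enumerate}
\item[(a)] any two vertices of the same $X_i$ are at base distance at most $\varepsilon r$, and
\item[(b)] on every path from $u$ to $X$, the edges of $Z$ have total base length at least $r$.
\end{enumerate}
For $t\ge0$ let $\lambda=30\,(k+\varepsilon^2m/\sigma^2+t)$. The probability that $g$ is regular and $X$ has at least $\lambda$ gates is at most $e^{-t}$.
\end{lemma}

The idea is to mark a random half of the edges of $Z$ and to slow down, very slightly, all traffic that enters through a marked gate. Unmarked gates then win every target that they reached before. If there were many gates, the slowed network would therefore reveal many unmarked edges. But the slowdown is too small to convey that much information.

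\begin{proof}
Let $p$ be the probability in question, and put $\tau=3\varepsilon$ and $\eta=\tau/\sigma$.

\emph{The slowed network.} Given a set $H\subseteq Z$ of \emph{marked} edges, we define a new outcome $g^H$, with lengths $\ell^H$ and distances $\dist^H$, by running Dijkstra's algorithm from $u$. Ties are broken by a fixed rule. An edge $e$ is \emph{read} when its first endpoint $x$ is settled. Its \emph{route} is the tree path from $u$ to $x$, followed by $e$. We say that $e$ is \emph{slowed} if $e\in Z$ and the first edge of $Z$ on its route is marked. We set $g^H_e=g_e+\eta$ if $e$ is slowed and $g^H_e=g_e$ otherwise, and the algorithm continues with the length $\ell^H(e)=b(e)e^{\sigma g^H_e}$.

No length is used before its edge is read, so this is an ordinary run of Dijkstra's algorithm on $\ell^H$. Also $\ell\le\ell^H\le e^\tau\ell$.

\emph{The slowdown is hard to detect.} Let $\xi_1,\dots,\xi_m$ be the coordinates of $g^H$ in the order in which they are read. The earlier values determine which edge is read at step $j$ and its shift $a_j\in\{0,\eta\}$. Given those values, $\xi_j$ is Gaussian with mean $a_j$ and variance $1$. Hence the law of $g^H$ has density
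\[
\Lambda_H=\prod_{j=1}^m\exp(a_j\xi_j-a_j^2/2)
\]
with respect to the law of $g$. Here $\xi_j$ and $a_j$ are regarded as functions of the outcome, computed by running Dijkstra's algorithm on it. Under the law of $g$, the product $\prod_j\exp(2a_j\xi_j-2a_j^2)$ has expectation $1$, as one sees by integrating out $\xi_m,\xi_{m-1},\dots$ in turn. Therefore $\E[\Lambda_H^2]\le e^{\eta^2m}$.

Now choose $H$ uniformly among the subsets of $Z$, independently of $g$. Let $F_H$ be the set of outcomes for which there is an $I\subseteq\{1,\dots,k\}$ such that $\bigcup_{i\in I}X_i$ has at least $\lambda/2$ gates, none of them marked. Since $g$ and $H$ are independent, a union bound over $I$ gives $\Pr[g\in F_H]\le2^{k-\lambda/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Pr[g^H\in F_H]=\E\big[\Lambda_H(g)\,\mathbf 1_{g\in F_H}\big]\le\big(e^{\eta^2m}\,2^{k-\lambda/2}\big)^{1/2}.
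\end{equation}

\emph{The effect of the slowdown.} Let $g$ be regular. We make two claims.

First, if $y\in X$ has an unmarked gate under $\ell$, then no edge of $P(u,y)$ is slowed, so $y$ keeps its distance and its gate under $\ell^H$. To see this, write $P(u,y)=x_0x_1\cdots$ and suppose that no edge of $x_0\cdots x_j$ is slowed. Since $\ell^H\ge\ell$, this prefix is still the unique shortest path to $x_j$, and
\[
\dist^H(u,x_j)=\dist(u,x_j)<\dist(u,x_{j+1})\le\dist^H(u,x_{j+1}).
\]
So the edge $x_jx_{j+1}$ is read from $x_j$, and its route is $x_0\cdots x_{j+1}$. The first edge of $Z$ on this route, if any, is the gate of $y$. Thus $x_jx_{j+1}$ is not slowed, and the claim follows by induction.

Second, if some $y_0\in X_i$ has an unmarked gate under $\ell$, then no $y\in X_i$ has a marked gate under $\ell^H$. Suppose that $y$ does. Every tree edge is read from its parent endpoint, so all edges of $Z$ on the $\ell^H$-shortest path to $y$ are slowed. By (b) and \eqref{eq:close},
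\[
\dist^H(u,y)\ge\dist(u,y)+\tau r/1.01>\dist(u,y)+2.9\,\varepsilon r.
\]
On the other hand, the first claim, (a) and $\tau\le0.15$ give
\[
\dist^H(u,y)\le\dist(u,y_0)+1.01\,e^\tau\varepsilon r\le\dist(u,y)+1.01\,(1+e^\tau)\,\varepsilon r<\dist(u,y)+2.2\,\varepsilon r,
\]
a contradiction.

\emph{Conclusion.} Suppose that $g$ is regular and $X$ has at least $\lambda$ gates. With probability at least $1/2$ over $H$, at least half of these gates are unmarked. Let $I$ be the set of indices $i$ such that $X_i$ has an unmarked gate under $\ell$. By the two claims, $I$ witnesses $g^H\in F_H$. So the left side of \eqref{eq:cs} is at least $p/2$, and
\[
p\le2^{1+k/2-\lambda/4}\exp(4.5\,\varepsilon^2m/\sigma^2)\le e^{-t}.
\]
\qed
\end{proof}

\section{Hub Labeling}

We first recall the algorithm. We then bound its query time from above on all perturbed planar networks, and construct networks that match the bound.

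\subsection{The algorithm}

A \emph{hub labeling} assigns to each vertex $v$ a set $L(v)$ of hubs, stored with their distances from $v$. For all $u$ and $v$, the set $L(u)\cap L(v)$ must contain a vertex of $P(u,v)$. A query minimizes $\dist(u,w)+\dist(w,v)$ over the common hubs $w$, in time $O(|L(u)|+|L(v)|)$.

It is convenient to build a weaker object first. Following \cite{amo}, sets $\hat L(v)$ form a \emph{pre-hub labeling} if for all $u,v$ there are $p\in\hat L(u)$ and $q\in\hat L(v)$ such that $u,q,p,v$ lie on $P(u,v)$ in this order. Some of these four vertices may coincide. The next lemma is essentially from \cite{amo}, and we include its short proof.

\begin{lemma}\label{lem:prehub}
A pre-hub labeling with sets of size at most $N$ can be turned, in expected polynomial time, into a hub labeling with labels of size $O(N\log n)$.
\end{lemma}

\begin{proof}
Rank the vertices in a uniformly random order. For each $p\in\hat L(u)$, put into $L(u)$ every vertex $w$ of $P(u,p)$ that has the lowest rank on $P(w,p)$. These vertices are the records of a random sequence of length at most $n$. With high probability there are $O(\log n)$ of them for all $u$ and $p$, and otherwise we try again. If $u,q,p,v$ are as in the definition, then the vertex of lowest rank on $P(q,p)$ lies in both $L(u)$ and $L(v)$. \qed
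\end{proof}

\subsection{Upper bounding the query time}

\begin{theorem}\label{thm:upper}
For every planar network and every $\sigma\le\sigma_n$, with high probability the perturbed network has a hub labeling in which every label has size
\[
O\big((n/\sigma^2)^{1/3}\log^5n\,\log(nW)\big).
\]
The labeling can be computed in expected polynomial time from the perturbed lengths alone.
\end{theorem}

The proof has a probabilistic half and a deterministic half. The first shows that the shortest paths from a vertex to any given path $Q$ form few bundles until they are close to $Q$. The second gives each vertex a polylogarithmic number of paths, called rays. Every shortest path crosses a ray of each of its endpoints, and the two crossings are placed so that the corresponding bundles overlap.

Let $Q$ be a path and $h>0$. A set $S$ of vertices is an \emph{$h$-guard of $Q$ from $u$} if, for every vertex $y$ of $Q$, the path $P(u,y)$ contains a vertex of $S$ within distance $h/8$ of $y$.

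\begin{lemma}\label{lem:guard}
In any network, the following holds with high probability. For every vertex $u$, every $h>0$ and every path $Q$ of length at most $h$, there is an $h$-guard of $Q$ from $u$ of size $O((m/\sigma^2)^{1/3}\log n)$.
\end{lemma}

\begin{proof}
Let $k=\lceil(m/\sigma^2)^{1/3}\rceil$, and note that $k\ge100$. The path $Q$ may depend on the noise, so we first apply Lemma~\ref{lem:gates} to every possible arrangement of targets.

An \emph{arrangement} consists of a power of two $\rho\in[1/2,nW]$ and vertices $u,z,c_0,\dots,c_k$ with $\dist_0(u,z)>3\rho$ and $\dist_0(z,c_i)\le1.01\rho$ for all $i$. Let $B$ be the set of vertices within base distance $3\rho$ of $z$, and let $Z$ be the set of edges with an endpoint in $B$. Let $X_i$ be the set of vertices within base distance $1.01\rho/k$ of $c_i$.

All targets lie within base distance $1.1\rho$ of $z$. So a path from $u$ to a target, after its last vertex outside $B$, uses only edges of $Z$ and has base length at least $\rho$. Lemma~\ref{lem:gates} therefore applies with $r=\rho$, $\varepsilon=2.02/k$ and $k+1$ target sets. There are at most $n^{k+5}$ arrangements. Taking $t=(k+10)\ln n$, we find that with high probability $g$ is regular and every arrangement has $O(k\log n)$ gates. Assume this from now on.

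Given $u$, $h$ and $Q$, let $\rho$ be the power of two in $(h/100,h/50]$. Partition the vertices of $Q$ into $O(1)$ subpaths of length at most $\rho$. It suffices to guard one such subpath $Q'$. Let $z$ be one of its vertices.

If $\rho<1/2$, then $Q'$ is a single vertex and guards itself. If $\dist_0(u,z)\le3\rho$, then all of $Q'$ is within distance $5\rho<h/8$ of $u$, and $\{u\}$ is a guard. In the remaining case $\rho\in[1/2,nW]$. Partition the vertices of $Q'$ into at most $k+1$ subpaths of length at most $\rho/k$, and choose a vertex $c_i$ in each, repeating one if needed. By \eqref{eq:close}, this is an arrangement whose targets cover $Q'$. The far end of the gate of $y\in Q'$ lies on $P(u,y)$ and in $B$, so it is within distance $5\rho<h/8$ of $y$. The far ends of the gates form the required guard. \qed
\end{proof}

We turn to the deterministic half. A \emph{root path} of a rooted spanning tree is a tree path that starts at the root. Lipton and Tarjan \cite{lt} proved the following: given a planar graph, a rooted spanning tree and nonnegative vertex weights, there are two root paths whose removal leaves only components of at most $2/3$ of the total weight. We use it recursively, as in \cite{thorup}.

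\begin{lemma}\label{lem:sep}
Given a planar graph on $n$ vertices and a rooted spanning tree, one can assign to each vertex $w$ a set $\mathcal A(w)$ of $O(\log n)$ root paths with the following property. Every connected subgraph $K$ is met by a path that belongs to $\mathcal A(w)$ for all vertices $w$ of $K$.
\end{lemma}

\begin{proof}
Start with the set $U$ of all vertices. Find two root paths as above, for weight $1$ on $U$ and $0$ elsewhere, and assign them to every vertex of $U$. Delete their vertices from $U$ and recurse on each component of the subgraph induced by the rest. The recursion has depth $O(\log n)$. The subgraph $K$ stays inside a single set $U$ until one of the two paths chosen for that set meets it. \qed
\end{proof}

A \emph{ray} is a path with one end designated as its \emph{origin}. The \emph{height} of a vertex on a ray is its distance from the origin along the ray.

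\begin{lemma}\label{lem:rays}
Let $G$ be planar, with positive lengths under which different sets of edges have different total lengths. One can assign $O(\log^3n)$ rays to each vertex so that the following holds for every pair of vertices, after naming them $u$ and $v$ suitably. There are vertices $x$ and $y$ such that $u,x,y,v$ lie on $P(u,v)$ in this order, $x$ lies on a ray of $v$, $y$ lies on a ray of $u$, and both of these heights are at most $2\,\dist(x,y)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:sep} twice. First apply it to a shortest path tree of $G$. This gives each vertex $u$ a set $\mathcal A(u)$ of $O(\log n)$ shortest paths.

\emph{Spokes.} Fix one of these paths, $C$. The \emph{spoke} of a vertex $w$ is the shortest path from $w$ to the vertex set of $C$. It meets $C$ only in its last vertex, called its \emph{foot}. The spokes form a forest.

Cut the plane open along $C$. Every vertex and edge of $C$ is replaced by a left and a right copy. Every other edge that touches $C$ is attached to the copy on the side from which it arrives; at the two ends of $C$, use the left copy. Place a new vertex $o$ in the slit and join it to all copies of vertices of $C$. The resulting graph $G_C$ is planar and has at most $2n+1$ vertices. The spokes and the edges at $o$ form a spanning tree of $G_C$ rooted at $o$.

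Apply Lemma~\ref{lem:sep} to this tree. Each nontrivial root path, with $o$ deleted, corresponds to a spoke of $G$. Let $\mathcal S_C(w)$ be the set of $O(\log n)$ spokes assigned to $w$ or to a copy of $w$, and let $F_C(w)$ be the set of their feet. The set $F_C(w)$ is nonempty, by the case of Lemma~\ref{lem:sep} in which $K$ is a single vertex.

\emph{The rays.} For every $C\in\mathcal A(u)$ and every $f\in F_C(u)$, the vertex $u$ receives:
\begin{itemize}
\item the two subpaths of $C$ from $f$ to the ends of $C$, with origin $f$;
\item all spokes in $\mathcal S_C(c)$, each with its foot as origin, where $c$ is $f$ or a neighbor of $f$ on $C$.
\end{itemize}
This makes $O(\log^3n)$ rays.

\emph{Finding $x$ and $y$.} Given $u$ and $v$, some $C\in\mathcal A(u)\cap\mathcal A(v)$ meets $P(u,v)$. Let $x$ be a common vertex. Let $\delta_u$ and $\delta_v$ be the distances from $x$ to $F_C(u)$ and to $F_C(v)$, and name the vertices so that $\delta_u\le\delta_v$. Since $C$ is a shortest path, $x$ lies at height $\delta_v$ on a ray of $v$. If $\delta_v=0$, then $x$ is also the origin of a ray of $u$, and we take $y=x$.

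Suppose that $\delta_v>0$, and let $f\in F_C(u)$ be at distance $\delta_u$ from $x$. If $f=x$, let $c=x$. Otherwise let $c$ be the neighbor of $f$ on $C$ in the direction of $x$. Let $J$ be the subpath of $C$ from $c$ to $x$. Every vertex of $J$ is at distance less than $\delta_v$ from $x$, so $J$ contains no vertex of $F_C(v)$.

Consider $K=J\cup P(x,v)$. Because shortest paths are unique, $P(x,v)$ meets $C$ exactly in an initial segment. So $K$ is a subpath of $C$ together with at most one path that leaves $C$ and never returns. Using the side on which that path leaves, we obtain a connected copy of $K$ in $G_C-o$. It contains copies of $c$ and $v$. By Lemma~\ref{lem:sep}, some spoke in $\mathcal S_C(c)\cap\mathcal S_C(v)$ meets $K$, say in a vertex $y$. This spoke is a ray of $u$, and its foot $f'$ lies in $F_C(v)$.

If $y$ were in $J$, it would be on $C$ and hence equal to $f'$, which is impossible. So $y$ lies on $P(x,v)$. The vertex of $C$ closest to $y$ is $f'$, so the height of $y$ is $\dist(y,f')\le\dist(x,y)$. Finally, the height of $x$ is
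\[
\delta_v\le\dist(x,f')\le\dist(x,y)+\dist(y,f')\le2\,\dist(x,y).
\]
\qed
\end{proof}

We can now combine the two halves.

\begin{proof}[of Theorem~\ref{thm:upper}]
Assume that $g$ is regular and that the conclusion of Lemma~\ref{lem:guard} holds. Take the rays of Lemma~\ref{lem:rays}. For each ray $R$ of $u$, put the origin of $R$ into $\hat L(u)$. For each $h=1,2,4,\dots$, up to the first value that is at least the length of $R$, also add a smallest $h$-guard from $u$ of the part of $R$ of height at most $h$. Since $m\le3n$,
\[
|\hat L(u)|=O\big(\log^3n\cdot\log(nW)\cdot(n/\sigma^2)^{1/3}\log n\big).
\]

Let $y$ lie at height $h_y$ on a ray of $u$. We claim that $P(u,y)$ contains a vertex of $\hat L(u)$ within distance $h_y/4$ of $y$. If $h_y=0$, take $y$ itself. Otherwise $h_y>1/2$, so one of the values $h$ satisfies $h_y\le h<2h_y$, and we use its guard.

Now let $u,x,y,v$ be as in Lemma~\ref{lem:rays}. By the claim, some $p\in\hat L(u)$ lies on $P(u,y)$ within distance $\dist(x,y)/2$ of $y$. Likewise, some $q\in\hat L(v)$ lies on $P(v,x)$ within distance $\dist(x,y)/2$ of $x$. Going from $u$ to $v$, the vertex $q$ comes no later than the point halfway between $x$ and $y$, and $p$ comes no earlier. So $\hat L$ is a pre-hub labeling, and Lemma~\ref{lem:prehub} gives the stated size.

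The rays can be computed in polynomial time. A smallest guard is a smallest set hitting a family of ancestor--descendant paths in a rooted tree. It is found by repeatedly choosing the deepest upper end of a path not yet hit. \qed
\end{proof}

\subsection{Lower bounding the query time}

\begin{theorem}\label{thm:lower}
For all large $n$ and all $\sigma\le\sigma_n$, there is a planar network with $n$ vertices and $\log W=O(\log^2n)$ such that, with high probability, every hub labeling of the perturbed network has average label size
\[
\Omega\left(\min\left\{\sqrt{\frac{n}{\log n}},\ \frac{(n/\sigma^2)^{1/3}}{\log n}\right\}\right).
\]
\end{theorem}

We will join $s$ sources to $s$ sinks so that each of the $s^2$ pairs needs its own label entry. The weighted grids of \cite{gppr,rf} do this by giving neighboring roads slightly different speeds. We use instead a recursive construction in which every wrong turn costs a full unit of length. A road of $O(s)$ units then only has to keep its total noise below one unit, and about $\sigma^2s$ edges per unit suffice for that.

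Let $s$ be a power of two and let $M=\lceil c_0\sigma^2s\ln^2n\rceil$, for a large constant $c_0$. The \emph{fork} $F_a$ is the following part of the integer grid. For $i=1,\dots,a$, it has \emph{row} $i$, from $(i,i)$ to $(2a,i)$, and \emph{column} $i$, from $(i,i)$ to $(i,1-a)$. Rows and columns are called \emph{lines}, and each has base length at most $2a-1$. The last $a$ units of a line cross no other line and form its \emph{exit}. Every unit segment is subdivided into $M$ edges of base length $1/M$.

For powers of two $a$ and $a'\in\{a,2a\}$, we define a graph $G(a,a')$ with $a$ sources and $a'$ sinks. The graph $G(1,1)$ is one vertex, which is both the source and the sink. For $a'\ge2$, take $F_a$ and two copies of $G(a'/2,a)$. Rescale each copy to total base length $1/10$, unless it is a single vertex. Identify the $a$ sinks of one copy with the ends of the rows, and the $a$ sinks of the other with the ends of the columns. The sources of $G(a,a')$ are the points $(i,i)$. Its sinks are the sources of the two copies.

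By induction, $G(a,a')$ can be drawn in a disk with its sources on one boundary arc and its sinks on the complementary arc, provided that we make the identifications in boundary order. In particular it is planar.

The graph $G(s,s)$ has $2\log_2s$ levels of forks. Level $j\ge0$ has $2^j$ forks with $a=s/2^{\lceil j/2\rceil}$, and each has at most $3a^2$ unit segments. So $G(s,s)$ has at most $6Ms^2\log_2s$ edges. The unit shrinks by a factor $O(s^2)$ from one level to the next. After rescaling the shortest edge to base length $1$, we therefore have $\log W=O(\log^2s+\log M)$.

\begin{lemma}\label{lem:split}
Suppose that $G(s,s)$ has at most $n$ vertices. With high probability, every source--sink path $P(u,v)$ can be split at a vertex into a \emph{first part}, containing $u$, and a \emph{second part}, containing $v$, so that:
\begin{enumerate}
\item[(i)] for each sink $v$, the first parts of the paths ending at $v$ are vertex-disjoint;
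\item[(ii)] for each source $u$, the second parts of the paths starting at $u$ are vertex-disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_e$ be the multiplier $e^{\sigma g_e}$ with $g_e$ clipped to $[-5\sqrt{\ln n},5\sqrt{\ln n}]$. Clipping changes nothing when $g$ is regular. The $Y_e$ are independent, lie in an interval of length $11\sigma\sqrt{\ln n}$, and have a common mean $\mu\in[0.99,1.01]$. Divide all perturbed lengths by $\mu$.

A subpath of a line has at most $2sM$ edges. By Hoeffding's inequality, its length differs from its base length by more than $0.1$ units of its fork with probability at most $2\exp(-\Omega(M/(\sigma^2s\ln n)))$. This is at most $n^{-5}$ if $c_0$ is large. There are $O(n^2)$ such subpaths. So with high probability $g$ is regular and all these differences are at most $0.1$. Under this assumption we prove the statement for every copy of every $G(a,a')$, viewed as a graph on its own, by induction. It is trivial for $G(1,1)$, and it is symmetric in sources and sinks.

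Let $u=(i,i)$, and let $v$ be a sink in the copy attached to the rows. We claim that $P(u,v)$ follows row $i$ and then stays inside that copy. Such a path exists with length at most $2a-i+0.1+0.11$. Any simple path from $u$ to $v$ traverses an odd number of exits. If it traverses three or more, its length is at least $3(a-0.1)$, which is too much. So it traverses one exit and then stays in the copy. Suppose that before this it uses $j\ge1$ vertical unit segments. Its horizontal part in the fork then consists of at most $j+1$ subpaths of rows, of total base length at least $2a-i$. So its length is at least
\[
2a-i+0.9j-0.1(j+1)\ge2a-i+0.7,
\]
which is again too much. This proves the claim. The same argument applies to columns.

Thus $P(u,v)$ is a line followed by a shortest path between two terminals of one copy. Split it where the latter path is split by induction. For fixed $v$, the lines used are all rows or all columns, so they are disjoint, and each meets the copy only at its own end. This gives (i). For fixed $u$, the second parts lie in the two disjoint copies, and those in the same copy are disjoint by induction. This gives (ii). \qed
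\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $s$ be the largest power of two for which $G(s,s)$ has at most $n/2$ vertices. The number of vertices is $O(s^2\log n\,(1+\sigma^2s\log^2n))$, so $s$ is at least of the order claimed in the theorem. Attach $\lfloor n/(4s)\rfloor$ numbered leaves to each source and to each sink. Add further leaves anywhere to reach $n$ vertices.

Fix a number $j$, and regard the $j$th leaves as new sources and sinks. Properties (i) and (ii) still hold for them. For each of the $s^2$ pairs $(u,v)$, choose a common hub $w$ on $P(u,v)$. If $w$ is in the first part, charge the pair to the entry $w$ of $L(v)$. Otherwise charge it to the entry $w$ of $L(u)$. By (i) and (ii), no entry is charged twice. Summing over $j$, the labels have total size at least $\lfloor n/(4s)\rfloor s^2=\Omega(ns)$. \qed
\end{proof}

Separators give labels of size $O(\sqrt n)$ for all lengths \cite{gppr}. Together with Theorems~\ref{thm:upper} and~\ref{thm:lower}, this determines the smoothed label size as $\tilde\Theta(\min\{\sqrt n,(n/\sigma^2)^{1/3}\})$. The upward search spaces of {\sc contraction hierarchies} form a hub labeling \cite{hl}. So Theorem~\ref{thm:lower} also bounds their average size from below, for every contraction order.

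\section{Transit Node Routing}

For a distance $\rho\ge1$, this method selects a set $T$ of \emph{transit nodes} that meets every shortest path of length at least $\rho$, and tabulates the distances between them. We call a query \emph{global} if its distance is at least $1.5\rho$. The \emph{access set} $A(u)$ consists of the first transit node on $P(u,v)$ for every global query $(u,v)$. A global query is answered by trying all pairs in $A(u)\times A(v)$.

In this section we replace planarity by a bound on the dimension. View each edge as an interval of its base length, so that the network becomes a continuous metric space. The network has \emph{dimension $d\ge1$ with constant $\kappa$} if, for all $0<\Delta\le R$, every ball of radius $R$ contains at most $\kappa(R/\Delta)^d$ points at pairwise distance at least $\Delta$. Roads may cross without meeting. We treat $d$ and $\kappa$ as constants.

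\subsection{Upper bounding the query time}

\begin{theorem}\label{thm:dim}
For a network of dimension $d$, there is a number
\[
N=O\big((m/\sigma^2)^{(d-1)/(d+1)}+\log n\big)
\]
such that the following hold with high probability. For every $\rho$ and every choice of $T$, all access sets have size at most $N$, so global queries take $O(N^2)$ time. Moreover, there is a hub labeling with labels of size $O(N\log n\log(nW))$.
\end{theorem}

Both statements follow from one lemma, in which spheres take the place of the rays of Section~3.

\begin{lemma}\label{lem:sphere}
With high probability, for every vertex $u$ and every power $r$ of $1.2$ in $[1/2,nW]$, there is a set $S(u,r)$ of at most $N$ vertices with the following property. If $\dist_0(u,v)\ge1.2r$, then $P(u,v)$ contains a vertex of $S(u,r)$ at distance at least $r/1.01$ from $u$.
\end{lemma}

\begin{proof}
Put $x=2400\,(m/\sigma^2)^{1/(d+1)}$ and $\Delta=r/x$. In the base ball of radius $2r$ around $u$, choose a maximal set of points at pairwise distance at least $\Delta$. It has at most $\kappa(2x)^d$ points. By averaging, there is a radius $R\in[1.1r,1.2r]$ such that only $k\le20\kappa2^dx^{d-1}$ of them have base distance within $\Delta$ of $R$ from $u$. Call these points $c_1,\dots,c_k$.

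Let $X_i$ be the set of vertices within base distance $3\Delta$ of $c_i$. Let $Z$ be the set of edges that contain a point at base distance at least $r$ from $u$. Every target is at base distance at least $1.05r$ from $u$. So Lemma~\ref{lem:gates} applies, with $r/20$ in place of $r$ and with $\varepsilon=120/x$. Take $t=10\ln n$ and a union bound over $u$ and $r$. With high probability $g$ is regular and, for all $u$ and $r$, the targets have $O(k+m/(\sigma^2x^2)+\log n)$ gates. This is of the order claimed for $N$.

If $\dist_0(u,v)\ge1.2r$, then $P(u,v)$ passes through a point $z$ at base distance $R$ from $u$. This point is within $\Delta$ of some $c_i$. Let $e$ be an edge of $P(u,v)$ containing $z$. If an endpoint of $e$ is within $2\Delta$ of $z$, then that endpoint is a target with the same gate as $v$. Otherwise $c_i$ lies in the interior of $e$. There are at most $k$ such edges, and each determines the gate of $v$, because it lies in $Z$ and in the shortest path tree of $u$.

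So the vertices $v$ have at most $k$ gates besides those of the targets. Let $S(u,r)$ consist of the far ends of all these gates. By \eqref{eq:close} and the definition of $Z$, each is at distance at least $r/1.01$ from $u$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dim}]
Given $\rho$, let $r$ be the power of $1.2$ in $[1.01\rho,1.212\rho)$. A global query $(u,v)$ has $\dist_0(u,v)\ge1.5\rho/1.01\ge1.2r$. So $P(u,v)$ contains some $p\in S(u,r)$ with $\dist(u,p)\ge\rho$. The path $P(u,p)$ contains a transit node, and hence $p$ determines the first transit node on $P(u,v)$. Thus $|A(u)|\le N$.

For the hub labeling, let $\hat L(u)$ consist of $u$ and all the sets $S(u,r)$. Given $u\ne v$, put $D=\dist_0(u,v)$ and choose $r$ with $1.2r\le D<1.44r$. Then $P(u,v)$ has length at most $1.01D$ and contains a vertex of $\hat L(u)$ at distance more than $0.68D$ from $u$. This vertex lies beyond the midpoint. The same holds from the side of $v$. So $\hat L$ is a pre-hub labeling, and Lemma~\ref{lem:prehub} completes the proof. \qed
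\end{proof}

\section{Conclusions and Future Work}

We determined the smoothed size of hub labels in planar graphs up to polylogarithmic factors, and obtained related bounds in networks of bounded dimension. In both cases the concentration of shortest paths is a consequence of the noise, and no assumption about highways is needed.

Our bounds are polynomial, and Theorem~\ref{thm:lower} shows that this is unavoidable for general planar networks. Noise and planarity therefore explain only part of the performance seen in practice. We also made no attempt to optimize the logarithmic factors.

The labels that we construct are not hierarchical, so they give no upper bound for {\sc contraction hierarchies}. The smoothed size of its search spaces in planar graphs lies between $\tilde\Omega(n^{1/3})$ and $O(\sqrt n)$ when $\sigma=\sigma_n$, and closing this gap is the main open problem. It would also be interesting to extend Lemma~\ref{lem:rays} to graphs that exclude a fixed minor, and to allow directed edges or correlated noise.

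\end{document}
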